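\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts}

\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}

\newcommand{\bproof}{\noindent{\it Proof: }}
\newcommand{\eproof}{\ q.~e.~d. \vspace{0.2in}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\ov}{\overline}

\begin{document}

\title{A Direct Proof of the Holomorphic Characterization of HKT-Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}\ \ By a theorem of Grantcharov and Poon, a
hyper-Hermitian structure is preserved by a connection with totally
skew-symmetric torsion exactly when its (2,0)-form $\Omega$ is
$\partial$-closed. We prove this from the definitions. On any hyper-Hermitian
manifold we write down one connection preserving the complex structures, and
find that the covariant derivative of the metric is $\frac12\partial\Omega$.
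The Levi-Civita and Obata connections, the existence of the Bismut connection
and the formula for its torsion are not needed.

\section{Introduction}

Supersymmetric sigma models with a Wess-Zumino term lead to connections which
preserve a metric and a hypercomplex structure, and whose torsion is a 3-form.
Howe and Papadopoulos named the resulting geometry hyper-K\"ahler with torsion,
or HKT \cite{HP}. Its mathematical study rests on the central result of
Grantcharov and Poon \cite[Proposition 2 and Theorem 1]{GP}: such a connection
exists if and only if $\partial_1(F_2+iF_3)=0$, where the $F_a$ are the K\"ahler
forms. This equation underlies the potential theory and the Hodge theory of
HKT-manifolds \cite{GP} \cite{BS} \cite{Verbitsky}, as well as current work on
canonical metrics \cite{FG} \cite{BrS}.

The proof in \cite{GP} has two layers. The first is a quoted theorem
\cite{Bismut} \cite{Gauduchon}: every Hermitian manifold has exactly one
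Hermitian connection with skew torsion, the Bismut connection, and its torsion
is a multiple of $d^cF$. The second is a calculation with the three operators
$d^c$, which converts $\partial_1(F_2+iF_3)=0$ into the equality of two Bismut
torsions. The later treatments known to us also go through the comparison of
Bismut connections. Verbitsky restates the criterion in the quaternionic
Dolbeault complex \cite{Verbitsky}. Banos and Swann relate his version to the
equality of the three torsions by means of the Obata connection
\cite[Lemma 2]{BS}. Mart\'{\i}n Cabrera and Swann relax the integrability
hypotheses, and appeal to \cite{GP} for the criterion itself
\cite[Section 6]{MCS}.

The proof given here dispenses with both layers. It involves a single
connection and two identities, each obtained by expanding a Lie derivative of
the metric. Two of its ingredients have antecedents. Formula (\ref{half}) below
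is a coordinate-free form of the well-known expression
$\Gamma_{ij}^k=g^{k\bar l}\partial_jg_{i\bar l}$ for part of the Bismut
connection; compare \cite[Section 2.4]{LY}. The device of completing part of a
connection by means of a second complex structure is used by Soldatenkov to
describe the Obata connection \cite[Section 2.2]{Soldatenkov}, and we use
integrability much as he does. Our contribution is to combine the two, and to
observe that $\partial_1(F_2+iF_3)$ then measures exactly the failure of the
connection to be metric.

In Section \ref{Connections}, we fix notation, express skew-symmetry of the
torsion by one formula, and use that formula to define a connection. In Section
\ref{Characterization}, we differentiate the metric and obtain the theorem.
Section \ref{Consequences} is not needed for the proof. There we recover the
usual torsion identities, and treat the case when only one of the complex
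structures is assumed integrable.

\section{Connections on Hyper-Hermitian Manifolds}\label{Connections}

\subsection{Definitions and Notation}

Let $(M,\mathcal{I},g)$ be a hyper-Hermitian manifold. Thus $\mathcal{I}$ is
given by integrable complex structures $I_1,I_2,I_3$ with
$I_1I_2=I_3=-I_2I_1$, each of them orthogonal for the metric $g$. Put
\[
F_a(A,B)=g(I_aA,B),\qquad \Omega=F_2+iF_3,\qquad J=I_2 .
\]
For a connection with torsion $T$, put $c(A,B,C)=g(A,T(B,C))$.

\begin{definition}
An HKT-connection is a linear connection for which $g,I_1,I_2,I_3$ are parallel
and $c$ is a 3-form. When there is one, $(M,\mathcal{I},g)$ is called an
HKT-structure.
\end{definition}

All tensors and connections are extended complex-linearly. Let $V$ be the bundle
of (1,0)-vectors of $I_1$, so that $TM\otimes{\bf C}=V\oplus\ov V$.
\emph{Throughout, $X,Y,Z$ are sections of $V$, and $W$ is an arbitrary complex
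vector field.} We have
\begin{equation}\label{basic}
g(V,V)=0,\qquad [V,V]\subset V,\qquad JV=\ov V,
\end{equation}
and the conjugate relations. The endomorphism $I_2+iI_3=J(1-iI_1)$ is $2J$ on
$V$ and zero on $\ov V$. Hence $\Omega$ has type (2,0) and agrees with $2F_2$ on
$V$, and the (3,0)-form $\partial_1\Omega$ is given by
\begin{equation}\label{del}
\tfrac12\,\partial_1\Omega(X,Y,Z)
=\sum_{\rm cyclic}\bigl(XF_2(Y,Z)-F_2([X,Y],Z)\bigr).
\end{equation}

\subsection{A Criterion for Skew Torsion}

\begin{lemma}\label{criterion}
Let $\nabla$ be any connection preserving $g$ and $I_1$. Its torsion $c$ is a
3-form if and only if, for all $X$, $Y$ and $W$,
\begin{equation}\label{half}
g(\nabla_XY,W)=(\Lie_Yg)(X,W).
\end{equation}
\end{lemma}
\bproof From $\nabla g=0$ and $\nabla_YA-[Y,A]=\nabla_AY+T(Y,A)$ we get
\[
(\Lie_Yg)(X,W)=g(\nabla_XY+T(Y,X),W)+g(X,\nabla_WY+T(Y,W)).
\]
As $\nabla_WY$ lies in $V$, it is orthogonal to $X$. So (\ref{half}) says
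precisely that
\[
c(X,Y,W)=c(W,X,Y).
\]
This holds if $c$ is a 3-form. Conversely, assume that it holds. Exchanging $X$
and $Y$, and using that $c$ is skew in its last two arguments, we also get
$c(Y,W,X)=c(W,X,Y)$. Thus $c$ is alternating on any triple with two members in
$V$. By conjugation, the same is true for $\ov V$. Among three vectors of pure
type, two have the same type. Hence $c$ is a 3-form. \eproof

\subsection{A Hypercomplex Connection}\label{construction}

We now read (\ref{half}) as a definition.

\begin{lemma}\label{connection}
There is exactly one connection $\nabla$ which preserves $I_1,I_2,I_3$ and
satisfies {\rm (\ref{half})}.
\end{lemma}
\bproof Since $g$ is non-degenerate, (\ref{half}) defines a vector field
$\nabla_XY$, tensorially in $X$. By (\ref{basic}), the right-hand side vanishes
when $W$ is in $V$. So $\nabla_XY$ lies in $V^\perp=V$. The Leibniz rule holds
because $g(X,Y)=0$ in the identity
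\[
(\Lie_{fY}g)(X,W)=f(\Lie_Yg)(X,W)+(Xf)\,g(Y,W)+(Wf)\,g(X,Y).
\]
For $\nabla$ to preserve $J$ and to be real, we must put
\[
\nabla_X(JY)=J\nabla_XY,\qquad \nabla_{\ov X}W=\ov{\nabla_X\ov W}.
\]
As $JV=\ov V$, the first rule defines $\nabla_X$ on $\ov V$. The second then
completes the definition of a real connection. It preserves $V$, $\ov V$ and
$J$, hence all the $I_a$. \eproof

From now on $\nabla$ is this connection. In general it is not metric, and so it
is not a Bismut connection.

\section{Characterization of HKT-Structures}\label{Characterization}

\subsection{The Covariant Derivative of the Metric}

\begin{proposition}\label{key}
On every hyper-Hermitian manifold,
\begin{equation}\label{identity}
(\nabla_Xg)(JY,Z)=\tfrac12\,\partial_1\Omega(X,Y,Z).
\end{equation}
Consequently, $\nabla g=0$ if and only if $\partial_1\Omega=0$.
\end{proposition}
\bproof Since $J$ is parallel and skew-adjoint, (\ref{half}) gives
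\[
(\nabla_Xg)(JY,Z)=XF_2(Y,Z)+(\Lie_Yg)(X,JZ)-(\Lie_Zg)(X,JY).
\]
By the definition of the Lie derivative,
\begin{align*}
(\Lie_Yg)(X,JZ)&=YF_2(Z,X)-F_2([X,Y],Z)-g(X,[Y,JZ]),\\
-(\Lie_Zg)(X,JY)&=ZF_2(X,Y)-F_2([Z,X],Y)-g(X,[JY,Z]).
\end{align*}
Five of the six terms of (\ref{del}) have appeared. Supplying the sixth, we get
\begin{equation}\label{general}
(\nabla_Xg)(JY,Z)=\tfrac12\,\partial_1\Omega(X,Y,Z)
+g\bigl(X,\,J[Y,Z]-[JY,Z]-[Y,JZ]\bigr).
\end{equation}
As $J$ is integrable, the last argument equals $J[JY,JZ]$. By (\ref{basic}),
this vector lies in $V$ and is orthogonal to $X$. This proves (\ref{identity}).

Since $\nabla$ preserves the isotropic bundles $V$ and $\ov V$, the symmetric
form $\nabla_Xg$ vanishes on each of them. So it is determined by
(\ref{identity}). Finally, $\nabla_{\ov X}g$ is the conjugate of $\nabla_Xg$.
\eproof

\subsection{The Theorem of Grantcharov and Poon}

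\begin{theorem}\label{main}
A hyper-Hermitian manifold carries an HKT-connection if and only if
$\partial_1(F_2+iF_3)=0$, that is, if and only if
$\ov\partial_1(F_2-iF_3)=0$. The HKT-connection is then unique, and it is
$\nabla$.
\end{theorem}
\bproof The two equations are conjugate. An HKT-connection satisfies
(\ref{half}) by Lemma \ref{criterion}, so it equals $\nabla$ by Lemma
\ref{connection}. Then $\nabla g=0$, and $\partial_1\Omega=0$ by Proposition
\ref{key}. Conversely, if $\partial_1\Omega=0$, then $\nabla$ is metric by
Proposition \ref{key}, and its torsion is a 3-form by Lemma \ref{criterion}.
\eproof

The version in which the form is given instead of the metric
\cite[Theorem 1]{GP} follows by linear algebra, as it does there.

\begin{theorem}
On a hypercomplex manifold $(M,\mathcal{I})$, let $F_2,F_3$ be real 2-forms such
that $\Omega=F_2+iF_3$ has type {\rm (2,0)} for $I_1$ and $\partial_1\Omega=0$.
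If $g(A,B)=-F_2(I_2A,B)$ is symmetric and positive definite, then
$(M,\mathcal{I},g)$ is an HKT-structure.
\end{theorem}
\bproof The definition of $g$ gives $F_2(A,B)=g(I_2A,B)$. The real part of
$\Omega(I_1A,B)=i\Omega(A,B)$ gives $F_3(A,B)=-F_2(I_1A,B)=g(I_3A,B)$. Thus the
complex structures $I_2$ and $I_3$ are skew-adjoint, hence orthogonal, and so is
$I_1=I_2I_3$. Now Theorem \ref{main} applies. \eproof

\noindent{\bf Remark:} Only the non-degeneracy of $g$ was used, so both theorems
hold in any signature.

\section{Further Consequences}\label{Consequences}

\subsection{The Torsion Form}

The identities on which the earlier proof is built
\cite[Proposition 1 and Corollary 1]{GP} can now be deduced from the theorem. We
state them with $d$ normalized as in (\ref{del}). For a 3-form $\alpha$, write
$I_a^*\alpha=\alpha(I_a\cdot,I_a\cdot,I_a\cdot)$.

\begin{corollary}
On an HKT-manifold,
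\[
I_a^*dF_b=\delta_{ab}\,c-\sum_k\epsilon_{abk}\,dF_k .
\]
Conversely, a hyper-Hermitian structure with $I_2^*dF_2=I_3^*dF_3$ is HKT.
\end{corollary}
\bproof The definition of an HKT-connection is unchanged by cyclic permutations
of the $I_a$, so we may take $a=1$. By Theorem \ref{main}, $d\Omega$ has type
(2,1). Hence $I_1^*d\Omega=i\,d\Omega$, which gives the cases $b=2,3$. Since
$F_1$ is parallel,
\[
dF_1(A,B,C)=\sum_{\rm cyclic}F_1(T(A,B),C)=-\sum_{\rm cyclic}c(A,B,I_1C).
\]
As $T(V,V)\subset V$, the form $c$ has no (3,0)-part. So
$dF_1=-ic^{2,1}+ic^{1,2}$, and $I_1^*dF_1=c$.

For the converse, evaluate $I_2^*dF_2=I_3^*dF_3$ on $(JX,JY,JZ)$. As $I_2J=-1$
and $I_3J=-I_1$, the result is $-dF_2(X,Y,Z)=i\,dF_3(X,Y,Z)$. This says that
$\partial_1\Omega=0$. \eproof

\subsection{Structures with One Integrable Complex Structure}

The integrability of $I_2$ entered the proof of Theorem \ref{main} only once,
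just after (\ref{general}). The same proof therefore gives a little more.
Related integrability criteria are found in \cite[Section 6]{MCS}, and
structures in which only $\pm I_1$ are integrable are constructed in \cite{GM}.

\begin{corollary}
Let $(g,I_1,I_2,I_3)$ be an almost hyper-Hermitian structure with $I_1$
integrable. Any two of the following conditions imply the third.
\begin{enumerate}
\item $I_2$ is integrable.
\item $\partial_1\Omega=0$.
\item Some connection with totally skew-symmetric torsion preserves
$g,I_1,I_2,I_3$.
\end{enumerate}
\end{corollary}
\bproof Let $N(A,B)=[JA,JB]-[A,B]-J[JA,B]-J[A,JB]$ be the Nijenhuis tensor of
$J$. The last argument in (\ref{general}) is $J[JY,JZ]-JN(Y,Z)$. By Lemmas
\ref{criterion} and \ref{connection}, the third condition is equivalent to
$\nabla g=0$, and hence to
\[
\tfrac12\,\partial_1\Omega(X,Y,Z)+g(JX,N(Y,Z))=0 .
\]
It remains to show that $N=0$ when the second term vanishes identically. In that
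case $N(V,V)\subset\ov V$, and by conjugation $N(\ov V,\ov V)\subset V$. Since
$N(JY,JZ)=-N(Y,Z)$, both of these spaces are zero. Finally,
$N(JY,Z)=-JN(Y,Z)=0$. \eproof

\end{document}
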